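# A Deterministic $O(m^{\omega/2})$-Time Algorithm for Induced Claw Detection

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a deterministic algorithm that decides whether a graph with $n$ vertices and $m$ edges contains an induced claw in $O(n+m^{\omega/2})\le O(n+m^{1.19})$ time, where $\omega$ is the exponent of matrix multiplication. The exponent is optimal unless triangles can be detected polynomially faster than matrices can be multiplied.

The best previous algorithms are randomized and take $\tilde O(n^\omega)$ and $\tilde O(m^{1.41})$ time [Vassilevska Williams, Wang, Williams, Yu, SODA 2015]. The best deterministic bounds were $O(n^{3.26})$ and $O(m^{1.69})$. Apart from the clique and the independent set, the claw and its complement were the last four-vertex patterns without a truly subcubic deterministic algorithm.

Our approach adapts the win/win decomposition that Abboud, Akmal, and Fischer introduced for induced 4-cycles. Either we learn that the graph has a claw, or we cover it by dense pieces that are structured enough for claws to be counted from pairwise statistics.

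## 1 Introduction

The *claw* is the star $K_{1,3}$. Graphs without an induced claw generalize line graphs and have a rich structure theory [CS05]. They also admit efficient algorithms for problems that are hard in general, such as maximum independent set [Min80, Sbi80, NS21]. Despite this, the time needed to *recognize* them has remained open, in two respects.

The first concerns randomness. Vassilevska Williams, Wang, Williams, and Yu [VWWY15] showed that every four-vertex pattern other than $K_4$ and its complement can be detected as an induced subgraph in randomized $\tilde O(n^\omega)$ time. They derandomized this for the diamond. The path and the paw have classical deterministic algorithms [CPS85, Ola88], and Abboud, Akmal, and Fischer [AAF26] recently gave a deterministic $\tilde O(n^{17/6})$-time algorithm for the 4-cycle. Up to complementation, this leaves only the claw. Its best deterministic bound in terms of $n$ is still that of 4-clique detection [EG04], which is cubic even if $\omega=2$.

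The second concerns sparse graphs. The best bound in terms of $m$ is $\tilde O(m^{2\omega/(\omega+1)})$, again randomized [VWWY15]. This matches the best bound for triangle detection in sparse graphs [AYZ97]. However, the standard reduction from triangles to claws complements the graph. It therefore produces dense instances, and gives a conditional lower bound of only $m^{\omega/2-o(1)}$. We address both gaps:

> *What is the time complexity of induced claw detection, and does achieving it require randomness?*

**Our Results.** We show that the dense instances are the hardest ones, and that randomness is not needed.

**Theorem 1.1.** *There is a deterministic algorithm that detects an induced claw in a graph with $n$ vertices, $m$ edges, and maximum degree $\Delta$ in time*
$$O\big(n+m\cdot\min\{\Delta,\sqrt m\}^{\omega-2}\big).$$
*In particular, it runs in $O(n+m^{\omega/2})$ time and in $O(n^\omega)$ time.*

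| | In terms of $n$ | In terms of $m$ |
|---|---|---|
| Deterministic [EG04, KKM00] | $O(n^{3.26})$ | $O(m^{(\omega+1)/2})\le O(m^{1.69})$ |
| Randomized [VWWY15] | $\tilde O(n^\omega)$ | $\tilde O(m^{2\omega/(\omega+1)})\le O(m^{1.41})$ |
| Theorem 1.1, deterministic | $O(n^\omega)$ | $O(m^{\omega/2})\le O(m^{1.19})$ |

A polynomial improvement of either bound, even by a randomized algorithm, would give an $O(n^{\omega-\varepsilon})$-time algorithm for triangle detection (Proposition 6.1). With schoolbook multiplication, our algorithm is combinatorial and takes $O(n+m\min\{\Delta,\sqrt m\})$ time. Under the Boolean Matrix Multiplication (BMM) hypothesis, this is optimal for every polynomial degree bound, up to subpolynomial factors.

Theorem 1.1 also separates the claw from its neighbors in sparse graphs. Induced 4-cycles require $m^{4/3-o(1)}$ time under a fine-grained hypothesis [DV22], and no bound below $m^{4/3}$ is known for triangles even if $\omega=2$. If $\omega=2$, claws can be detected in almost-linear time.

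The complement of the claw, a triangle plus an isolated vertex, is called the *co-claw*. It is at least as hard to detect as a triangle in sparse graphs, and we match the triangle bound deterministically.

**Theorem 1.2.** *There is a deterministic algorithm that detects an induced co-claw in $O(n+m^{2\omega/(\omega+1)})$ time, and one that does so in $O(n^\omega)$ time.*

Together with the results cited above, every four-vertex pattern other than $K_4$ and its complement now has a truly subcubic deterministic algorithm.

### 1.1 Related Work

Our starting point is the algorithm of [AAF26], which builds on a theorem of Gyárfás, Hubenko, and Solymosi [GHS02]. We take three ideas from it:

- An independent set that admits no one-for-two exchange exposes dense pieces of a pattern-free graph.
- Any failure of the expected structure certifies that the pattern is present.
- Once a piece is known to be structured, the existence of a fourth vertex in it can be read off from degrees and codegrees.

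The structural facts in Section 5 are close to known ones. Classifying the vertices of a claw-free graph by their neighbors in a maximal independent set goes back to Minty [Min80] and Sbihi [Sbi80]; see also [LP86]. Versions of Lemma 5.1, and of the statement about components in Lemma 5.2, appear in the work of Nobili and Sassano [NS21]. Our covers relax Krausz's characterization of line graphs [Kra43]. We include full proofs. The new ingredient is the use of these covers for recognition, through Lemmas 4.4 to 4.6.

Linear relations between subgraph counts were used for detection in [KKM00, KLL13, VWWY15]. Recent papers study induced diamonds [CEVW26] and small patterns in sparse host graphs [AK26]. We know of no earlier improvement on the bounds in the table.

## 2 Technical Overview

The algorithm has three steps:

1. We cover the graph by dense *bags*, or learn that it has a claw.
2. We express the number of claws through sums over edges that leave a bag.
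3. We evaluate all these sums using small matrix products.

### 2.1 Decomposition into Bags

The pieces in [AAF26] are cliques. Cliques are not enough for us, because the complement of any triangle-free graph is claw-free and may have only small cliques. We instead use sets with no three pairwise non-adjacent vertices.

**Structural Insight 1: Two Bags per Vertex.** A claw-free graph can be covered by such sets so that every edge lies in a bag and every vertex lies in exactly two bags. Most bags are closed neighborhoods of vertices in a locally optimal independent set.

**Algorithmic Implications.** Bags are dense and overlap little, so $\sum_P|P|^2=O(m)$. We can therefore store an adjacency matrix for each bag and multiply matrices inside it. In particular, we can verify the cover, and a failed verification proves that there is a claw.

### 2.2 Detecting Claws in Covered Instances

The center of a claw lies in only two bags, so one of them, say $P$, also contains two leaves $a$ and $b$. The third leaf $c$ lies outside $P$.

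**Structural Insight 2: Missing Edges Are Exclusive.** Each vertex $v\in P\setminus\{a,b\}$ is non-adjacent to at most one of $a$ and $b$. Hence
$$[v\sim a]\cdot[v\sim b]=1-[v\not\sim a]-[v\not\sim b].$$

**Algorithmic Implications.** The product on the left is what makes claw counting resemble 4-clique counting. The right side is linear. We can thus count claws *exactly*, whereas [VWWY15] counts them modulo a constant and uses randomness to avoid cancellation.

### 2.3 Dealing with Sparsity

A bag can have many more outside neighbors than vertices, so multiplying against all of them is too slow. We rewrite the count so that it needs only two numbers for each edge leaving a bag.

**Structural Insight 3: Three Bags at a Time.** An outside vertex $c$ can have neighbors in $P$ only where $P$ meets one of the two bags of $c$. The required products therefore split into blocks indexed by two or three bags, and these blocks have total size $O(m)$.

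## 3 Preliminaries

Graphs are simple and given by adjacency lists. We write $N(v)$ and $N[v]$ for open and closed neighborhoods, and $\deg_S(v)=|N(v)\cap S|$. A *non-edge* is a pair of distinct non-adjacent vertices. An *independent triple* is a set of three pairwise non-adjacent vertices. All claws and co-claws are induced, and $(v;a,b,c)$ denotes a claw with center $v$.

We use Mantel's theorem: a triangle-free graph on $k$ vertices has at most $k^2/4$ edges.

### Matrix Multiplication and Sorting

We work on a word RAM. We fix any $\omega\in[2,3]$ such that two $k\times k$ integer matrices with $k\le n$ and polynomially bounded entries can be multiplied deterministically in $O(k^\omega)$ time. Every constant above the true exponent is admissible, including $2.372$ [ADVXXZ25]. The schoolbook method gives $\omega=3$.

By tiling with squares, a $p\times q$ matrix and a $q\times r$ matrix can be multiplied in time
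$$O\big((pq+qr+pr)\cdot\min\{p,q,r\}^{\omega-2}\big).\tag{1}$$

We group and match records by radix sort. For $t$ records whose keys are constant-length tuples of integers of size $O(n)$, this takes $O(n+t)$ deterministic time.

**Proposition 3.1 (Products on Edges [AYZ97]).** *Let $A$ be the adjacency matrix of $G$, and let $A'$ be a 0/1 matrix with $A'\le A$ entrywise. The entries $(A'A)[a,c]$ for all edges $ac$ can be computed deterministically in $O(n+m^{2\omega/(\omega+1)})$ time.*

*Proof.* Each such entry is a sum over the triangles containing $ac$. Put $\delta=\lceil m^{(\omega-1)/(\omega+1)}\rceil$. List the $O(m\delta)$ pairs of edges that meet in a vertex of degree at most $\delta$. By sorting, find all triangles with such a vertex, remove duplicates, and add their contributions. The other triangles lie among at most $2m/\delta$ vertices and are handled by one matrix product. ∎

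### Search to Decision Reduction

**Proposition 3.2 (Finding a Copy).** *An induced copy of a four-vertex pattern can be found, if one exists, with $O(\log n)$ detection calls on induced subgraphs.*

*Proof.* Maintain a set $S$, initially empty, and a list $L$, initially all of $V$. The invariant is that $G[S\cup L]$ contains a copy and that every such copy contains $S$. While $|S|<4$, binary search for the shortest prefix of $L$ that contains a copy together with $S$. Truncate $L$ to this prefix and move its last vertex to $S$. ∎

## 4 Detection on Bags

In Sections 4 and 5 we assume that $m\ge1$ and that $G$ has no isolated vertices, so $n\le 2m$. Put
$$D=\min\{2\Delta+2,\;4\sqrt m\}.$$

**Definition 4.1 (Bag Cover).** A *bag cover* of $G$ is an indexed family of nonempty vertex sets, called *bags*, such that:

- **(B1)** every vertex lies in exactly two bags;
- **(B2)** both endpoints of every edge lie in a common bag;
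- **(B3)** no bag contains an independent triple.

Bags with different indices count as different, even if they are equal as sets.

**Lemma 4.2 (Bag Sizes).** *In a bag cover, $\sum_P|P|^2\le16m$, and every bag has at most $D$ vertices.*

*Proof.* By (B3) and Mantel's theorem, a bag $P$ contains at most $|P|^2/4$ non-edges. It therefore contains at least $|P|^2/4-|P|/2$ edges. By (B1), each edge lies in at most two bags and $\sum_P|P|=2n$. Summing gives $\sum_P|P|^2\le 8m+4n\le16m$, and in particular $|P|\le4\sqrt m$.

A maximal independent subset of $P$ has at most two vertices and dominates $P$, so $|P|\le2\Delta+2$. ∎

Consequently,
$$\sum_P|P|^\omega\le 16mD^{\omega-2}.\tag{2}$$

Each vertex stores its two bags and its position in each. Let $A_P$ be the adjacency matrix of $G[P]$. Let $M_P$ be the adjacency matrix of the complement of $G[P]$, with zero diagonal. All these matrices can be built in $O(m+\sum_P|P|^2)$ time.

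### 4.1 Claws on a Single Bag

For a bag $P$ and a vertex $c\notin P$, let $\kappa(P,c)$ be the number of claws that have $c$ as a leaf and their other three vertices in $P$.

**Observation 4.3 (Location of Claws).** *$G$ has a claw if and only if $\kappa(P,c)>0$ for some bag $P$ and some $c\notin P$ with a neighbor in $P$.*

*Proof.* The "if" direction is clear. Conversely, by (B1) and (B2), each leaf of a claw lies in one of the two bags containing the center. So one of these bags contains two leaves, and by (B3) it does not contain the third. ∎

The next lemma computes $\kappa(P,c)$ from data attached only to the neighbors of $c$.

**Lemma 4.4 (Counting Identity).** *Let $P$ be a bag and let $c\notin P$. Let $C=N(c)\cap P$, with indicator vector $x\in\{0,1\}^P$. Write $M=M_P$ and*
$$d=M\mathbf 1,\qquad \sigma=\mathbf 1^{\mathsf T}d,\qquad e=Md,\qquad h=Mx,\qquad g=M^2x.$$
*Then*
$$\kappa(P,c)=\frac{|C|}{2}\Big(\sigma-\sum_{a\in C}(2d_a-h_a)\Big)-\sum_{a\in C}\Big(e_a-g_a-h_a(d_a-h_a)\Big).\tag{3}$$

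*Proof.* Let $B=P\setminus C$, with indicator vector $y=\mathbf 1-x$. A *candidate* consists of a vertex $v\in C$ and a non-edge $\{a,b\}\subseteq B$. There are $|C|\cdot y^{\mathsf T}My/2$ candidates. The number $\kappa(P,c)$ counts those in which $v$ is adjacent to both $a$ and $b$.

By (B3), in every other candidate $v$ is non-adjacent to exactly one of $a$ and $b$. Call that vertex $a$. For a given $a\in B$, there are $(Mx)_a=h_a$ choices of $v$ and $(My)_a=d_a-h_a$ choices of $b$. Hence
$$\kappa(P,c)=\frac{|C|}{2}\,y^{\mathsf T}My-\sum_{a\in B}h_a(d_a-h_a).\tag{4}$$

We now rewrite both terms as sums over $C$. Since $M$ is symmetric,
$$y^{\mathsf T}My=\sigma-2d^{\mathsf T}x+h^{\mathsf T}x=\sigma-\sum_{a\in C}(2d_a-h_a).$$
Symmetry also gives $d^{\mathsf T}h=e^{\mathsf T}x$ and $h^{\mathsf T}h=g^{\mathsf T}x$, so
$$\sum_{a\in P}h_a(d_a-h_a)=\sum_{a\in C}(e_a-g_a).$$
Subtracting the terms with $a\in C$ from the last sum gives the sum over $B$. Substituting into (4) proves (3). ∎

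### 4.2 Bag Pairs and Bag Triples

In (3), the quantities $d$, $\sigma$, and $e$ depend only on $P$. It remains to compute $h_a$ and $g_a$ for $a\in C$.

Call $(P,a,c)$ an *exit* if $a\in P$, $c\notin P$, and $ac$ is an edge. The edge $ac$ then lies in the other bag of $a$. So the ordered pair $(a,c)$ determines $P$, and there are at most $2m$ exits.

**Lemma 4.5 (Products on Exits).** *Suppose that for each bag $P$ we are given a $P\times P$ integer matrix $W_P$ with polynomially bounded entries. In $O(mD^{\omega-2})$ time we can compute, for every exit $(P,a,c)$, the value*
$$\sum_{u\in N(c)\cap P}W_P[a,u].$$

*Proof.* Consider an exit $(P,a,c)$. Let $Q$ be the other bag of $a$, so that $c\in Q$, and let $R$ be the other bag of $c$. The bags $P,Q,R$ are distinct because $c\notin P$.

By (B2) we have $N(c)\subseteq Q\cup R$. By (B1), the sets $P\cap Q$ and $P\cap R$ are disjoint. The desired value is therefore $S_1+S_2$, where
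$$S_1=\sum_{u\in P\cap Q}W_P[a,u]\,A_Q[u,c],\qquad S_2=\sum_{u\in P\cap R}W_P[a,u]\,A_R[u,c].$$

**Step 1: Computing $S_1$.** For each bag $Q$, the nonempty sets $P\cap Q$ with $P\ne Q$ partition $Q$. Let $W'_Q$ be the block-diagonal $Q\times Q$ matrix whose block on $P\cap Q$ is the restriction of $W_P$. Then $S_1=(W'_QA_Q)[a,c]$. By (2), we can compute all the products $W'_QA_Q$ in $O(mD^{\omega-2})$ time.

**Step 2: Computing $S_2$.** If $P\cap R=\emptyset$, then $S_2=0$. Otherwise, $S_2$ is the $(a,c)$ entry of
$$W_P[P\cap Q,\;P\cap R]\;\cdot\;A_R[P\cap R,\;Q\cap R].\tag{5}$$
We compute (5) for every ordered triple $(P,Q,R)$ of distinct, pairwise intersecting bags.

To list these triples, first group the vertices by their pair of bags. For each $P$, enumerate the ordered pairs $(Q,R)$ of distinct other bags that meet $P$. There are at most $\sum_P|P|^2=O(m)$ such candidates in total. Sorting the candidates and the nonempty intersections together by the key $(Q,R)$ matches each candidate with $Q\cap R$ in $O(m)$ time.

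Write $w_{PQ}=|P\cap Q|$. By (1), computing (5) takes time
$$O\big((w_{PQ}w_{PR}+w_{PQ}w_{QR}+w_{PR}w_{QR})\cdot D^{\omega-2}\big).$$
Summing over ordered triples of distinct bags, we have
$$\sum_{P,Q,R}w_{PQ}w_{PR}\le\sum_P\Big(\sum_{Q\neq P}w_{PQ}\Big)^2=\sum_P|P|^2\le16m.$$
The other two terms satisfy the same bound by symmetry. So this step also takes $O(mD^{\omega-2})$ time.

We store the entries of (5) in a $Q\times Q$ table for each bag $Q$. Each entry is written at most once, because $Q$, $a$, and $c$ determine $P$ and $R$. The value for each exit can then be read off in constant time. ∎

**Lemma 4.6 (Detection on Bag Covers).** *Given a bag cover of $G$, we can decide whether $G$ has a claw in $O(mD^{\omega-2})$ time.*

*Proof.* For each bag $P$, compute $M_P^2$ and the quantities $d,\sigma,e$ of Lemma 4.4. This fits the time bound by (2).

Apply Lemma 4.5 with $W_P=M_P$ and with $W_P=M_P^2$. This gives $h_a$ and $g_a$ for every exit $(P,a,c)$. Group the exits by $(P,c)$. The group of $(P,c)$ has one exit for each $a\in N(c)\cap P$, so we can evaluate (3) for all groups in $O(m)$ total time.

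By Observation 4.3, $G$ has a claw exactly when one of these values is positive. ∎

## 5 Bag Decomposition

Given an independent set $I$, the *anchors* of a vertex $v\notin I$ are its neighbors in $I$. We call $v$ *private* if it has exactly one anchor. For $s\in I$, let $U_I(s)$ be the set of private vertices with anchor $s$.

### 5.1 Choosing the Anchors

We use the exchange step of [GHS02, AAF26]. In a claw-free graph, a single pass of exchanges is enough.

**Lemma 5.1 (Locally Optimal Anchors).** *In $O(m)$ time we can compute an independent set $I$ with the following property. If $G$ is claw-free, then $I$ is maximal and $U_I(s)$ is a clique for every $s\in I$.*

*Proof.* Greedily compute a maximal independent set $I_0$, and set $I=I_0$. Process each $s\in I_0$ once. If the current set $U_I(s)$ contains a non-edge $\{x,y\}$, replace $I$ by $I'=(I\setminus\{s\})\cup\{x,y\}$. The set $I'$ is independent.

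**Correctness.** Suppose that $G$ is claw-free and that $I$ is maximal before an exchange. Every vertex $z\in N[s]\setminus\{x,y\}$ is adjacent to $x$ or $y$. This is clear for $z=s$, and otherwise $(s;x,y,z)$ would be a claw. We draw three conclusions.

1. *$I'$ is maximal.* Vertices outside $N[s]$ lose no anchor, and those in $N[s]\setminus\{x,y\}$ have an anchor in $\{x,y\}$.
2. *$U_{I'}(t)\subseteq U_I(t)$ for each $t\in I\setminus\{s\}$.* A vertex of $U_{I'}(t)$ is adjacent to neither $x$ nor $y$, so it lies outside $N[s]$. Its only anchor in $I$ is therefore $t$.
3. *$U_{I'}(x)$ and $U_{I'}(y)$ are cliques.* Let $z\in U_{I'}(x)$. Then $z$ is not adjacent to $y$, so $z\ne s$ and hence $z\notin I$. It has no neighbor in $I\setminus\{s\}$, so it is adjacent to $s$ by maximality of $I$. Two non-adjacent such vertices would form a claw with $y$, centered at $s$. The argument for $y$ is symmetric.

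So a set $U_I(t)$ that is a clique remains one, and each new member of $I$ starts with a clique. After the pass, all these sets are cliques.

**Running Time.** This part does not assume that $G$ is claw-free. We maintain the number of neighbors in $I$ of every vertex, so we can find $U_I(s)$ by scanning $N(s)$. We search it for a non-edge by marking its vertices and scanning their adjacency lists.

When $s$ is processed, all later members of $I_0$ are still in $I$. A vertex can therefore belong to the examined set $U_I(s)$ only if $s$ is its last neighbor in $I_0$. Thus each vertex is examined at most once and inserted into $I$ at most once. All scans and updates take $O(m)$ time in total. ∎

### 5.2 From Anchors to Bags

Let $I$ be the set from Lemma 5.1. Let $F$ be the graph on the private vertices that keeps exactly those edges of $G$ whose endpoints have different anchors. Define the family $\mathcal B$ to consist of:

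- the sets $N[s]$ and $\{s\}$, for each $s\in I$;
- the vertex sets of the connected components of $F$, including single vertices.

**Lemma 5.2 (Existence of a Cover).** *If $G$ is claw-free, then $\mathcal B$ is a bag cover.*

*Proof.* **Condition (B1).** Each vertex outside $I$ has an anchor by maximality. It has at most two, since three would form a claw with it. A vertex with anchors $s\ne t$ lies exactly in $N[s]$ and $N[t]$. A private vertex with anchor $s$ lies exactly in $N[s]$ and its component of $F$. A vertex $s\in I$ lies exactly in $N[s]$ and $\{s\}$.

**Condition (B2).** Let $uv$ be an edge. If an endpoint is in $I$, or the endpoints share an anchor, then the edge lies in some $N[s]$. Suppose that neither holds. If $u$ had two anchors $s,t$, then $(u;s,t,v)$ would be a claw. So $u$ is private, and likewise $v$ is private. Hence $uv$ is an edge of $F$.

**Condition (B3).** An independent triple in $N[s]$ would avoid $s$ and form a claw with it. It remains to consider a component $K$ of $F$. We use the following fact.

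> $(*)$ Any two $F$-neighbors $y,z$ of a vertex $v$ are adjacent in $G$. If their anchors differ, they are also adjacent in $F$.

Indeed, if $y$ and $z$ were non-adjacent and $s$ is the anchor of $v$, then $(v;s,y,z)$ would be a claw.

Call a vertex *mixed* if it has two $F$-neighbors with different anchors.

*Case 1: No vertex of $K$ is mixed.* Then anchors alternate between two values along every path in $K$. So $K\subseteq U_I(s)\cup U_I(t)$ for some $s,t\in I$. By Lemma 5.1, $K$ is a union of two cliques and has no independent triple.

*Case 2: Some vertex of $K$ is mixed.* We show that $K$ is a clique of $G$.

Let $v$ be mixed and let $y$ be an $F$-neighbor of $v$. Choose an $F$-neighbor $z$ of $v$ whose anchor differs from that of $y$. By $(*)$, both $v$ and $z$ are $F$-neighbors of $y$. Their anchors differ, so $y$ is mixed. By connectivity, every vertex of $K$ is mixed.

Suppose that $w,x,y,z$ is a shortest path in $F$ between two vertices of $K$ at distance three. By $(*)$, the vertices $w$ and $y$ have the same anchor $s$, and the vertices $x$ and $z$ have the same anchor $t$. Since $x$ is mixed, it has an $F$-neighbor $u$ whose anchor is neither $s$ nor $t$. Applying $(*)$ at $x$ shows that $u$ is an $F$-neighbor of $w$ and of $y$. Applying $(*)$ at $y$ then shows that $u$ is an $F$-neighbor of $z$. So $w,u,z$ is a shorter path, a contradiction.

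Hence any two vertices of $K$ are at distance at most two in $F$. By $(*)$, they are adjacent in $G$. ∎

**Theorem 5.3 (Bag Decomposition).** *There is a deterministic $O(mD^{\omega-2})$-time algorithm that either correctly reports that $G$ has a claw, or returns a bag cover of $G$.*

*Proof.* Compute $I$, $F$, and $\mathcal B$ in $O(m)$ time. Then perform the following tests in order, and report a claw as soon as one fails.

1. Check (B1), and then check (B2) in constant time per edge.
2. Check that $\sum_P|P|^2\le16m$ and that $|P|\le D$ for all $P\in\mathcal B$.
3. For each $P\in\mathcal B$, build $M_P$ and check that $\operatorname{tr}(M_P^3)=0$. This is equivalent to (B3).

If all tests pass, return $\mathcal B$, which is then a bag cover. By Lemmas 5.2 and 4.2, a claw-free graph passes every test, so any report of a claw is correct.

The first two tests take $O(m)$ time. Passing the second guarantees (2), so the third takes $O(mD^{\omega-2})$ time. ∎

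## 6 Induced Claw Detection

### 6.1 Final Algorithm

*Proof of Theorem 1.1.* Delete the isolated vertices in $O(n)$ time. If no edge remains, there is no claw. Otherwise run Theorem 5.3, and stop if it reports a claw. If it returns a bag cover, apply Lemma 4.6.

The total time is $O(n+mD^{\omega-2})$, and $D=O(\min\{\Delta,\sqrt m\})$. This is $O(n+m^{\omega/2})$, which is $O(n^\omega)$ because $m\le n^2$. ∎

### 6.2 The Complement of the Claw

The complement of a sparse graph is dense, so the sparse bound for the co-claw needs a separate argument. We use the same counting idea, with a maximal clique in place of the independent set.

*Proof of Theorem 1.2.* The $O(n^\omega)$ bound follows by applying Theorem 1.1 to the complement of $G$. We prove the other bound. Isolated vertices are not deleted here.

**Setup.** Greedily find a maximal clique $Z$. For $s\in Z$, put $P_s=V\setminus N[s]$. Vertices of $Z$ lie in none of these sets, and every other vertex lies in at least one. A vertex that lies in three of them forms a co-claw with three vertices of $Z$.

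By marking $N(v)$ and scanning $Z$, in $O(\deg(v)+1)$ time we either find three such sets and stop, or list all the sets that contain $v$. So assume that every vertex lies in at most two.

For each edge $ac$ and each $s$ with $a\in P_s$, define
$$t(a,c)=|N(a)\cap N(c)|,\qquad t_s(a,c)=|N(a)\cap N(c)\cap P_s|.$$
Proposition 3.1 with $A'=A$ gives $t(a,c)$ for all edges. From these values we get the number $\tau(v)$ of triangles containing each vertex $v$.

Two more applications give all the values $t_s(a,c)$. For $i\in\{1,2\}$, set $A'[a,u]=1$ exactly when $au$ is an edge and $u$ lies in the $i$-th set containing $a$. Finally, all nonzero values $\deg_{P_s}(c)$ can be found by sorting $O(m)$ records.

**Casework.** We claim that $G$ has a co-claw if and only if one of the following holds for some $s\in Z$:

- **(a)** $P_s$ contains a triangle.
- **(b)** For some $v\in P_s$, the set $N(s)\setminus N(v)$ contains an edge.
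- **(c)** Some co-claw has its isolated vertex and exactly two of its triangle vertices in $P_s$.

Each condition gives a co-claw. In (a), the isolated vertex is $s$. In (b), the edge forms a triangle with $s$, and $v$ is isolated.

Conversely, consider a co-claw with isolated vertex $v$ and triangle $T$. If $v\in Z$, then (a) holds with $s=v$. Otherwise choose $s$ with $v\in P_s$. If $|T\cap P_s|$ is three or two, then (a) or (c) holds, respectively. If it is at most one, then two vertices of $T$ lie in $N(s)$, whether or not $s\in T$, and (b) holds.

**Testing (a).** Check whether $t_s(a,c)>0$ for some edge $ac$ inside $P_s$. From now on, assume that (a) fails for every $s$.

**Testing (b).** Let $v\in P_s$ and $X=N(s)\cap N(v)$. The set $N(s)$ contains $\tau(s)$ edges, and each $u\in X$ has $t(s,u)$ neighbors in it.

Since (a) fails, each triangle at $v$ has at most one other vertex in $P_s$. Hence $X$ contains $\tau(v)-\sum_{u\in X}t_s(v,u)$ edges. By inclusion–exclusion, the number of edges in $N(s)\setminus X$ is
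$$\tau(s)+\tau(v)-\sum_{u\in X}\big(t(s,u)+t_s(v,u)\big).$$

**Testing (c).** Write $P=P_s$, and consider a triangle $abc$ with $a,b\in P$ and $c\notin P$. Since (a) fails, no vertex of $P$ is adjacent to both $a$ and $b$. The set $P\setminus N(c)$ contains neither $a$ nor $b$. So the number of vertices of $P$ that complete this triangle to a co-claw is
$$|P|-\deg_P(c)-\big(\deg_P(a)-t_s(a,c)\big)-\big(\deg_P(b)-t_s(b,c)\big).$$
Summing over all such triangles, the number of co-claws of type (c) for $s$ is
$$\sum_{\substack{ac\in E\\ a\in P,\ c\notin P}}t_s(a,c)\left(\frac{|P|-\deg_P(c)}{2}-\deg_P(a)+t_s(a,c)\right).$$

**Running Time.** Each vertex lies in at most two sets $P_s$, so the three tests involve $O(n+m)$ terms in total. We collect the values they need by sorting. The running time is dominated by the three applications of Proposition 3.1. ∎

The sparse bound cannot be improved without improving triangle detection: a graph has a triangle if and only if adding an isolated vertex to it gives a graph with a co-claw.

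### 6.3 Matching Lower Bounds

For completeness, we record the folklore reduction from triangle detection, in a form that controls the maximum degree.

**Proposition 6.1 (Triangle Hardness).** *Fix $\delta\in(0,1]$. Triangle detection on $N$ vertices reduces, in $O(N^{3-\delta})$ time, to claw detection in a graph with $O(N^{3-\delta})$ vertices and edges and maximum degree $O(N^\delta)$. For $\delta=1$, the graph has $N+1$ vertices.*

*Proof.* Split the vertices into $\lceil N/k\rceil$ groups of size at most $k=\lceil N^\delta\rceil$. For each choice of at most three groups, take the complement of the subgraph they induce, and add a vertex adjacent to everything in it.

This gadget has a claw exactly when the chosen groups contain a triangle. It has at most $3k+1$ vertices, and there are $O((N/k)^3)$ gadgets. Since the claw is connected, the disjoint union of the gadgets is the required instance. ∎

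Take $\delta=1$. An algorithm for claws with running time $O(n+m^{\omega/2-\varepsilon})$ or $O(n^{\omega-\varepsilon})$ would then detect triangles in $O(N^2+N^{\omega-\varepsilon})$ time.

For any $\delta$ and any $\varepsilon\in(0,1)$, a combinatorial algorithm with running time $O(n+m\Delta^{1-\varepsilon})$ would detect triangles combinatorially in $O(N^{3-\delta\varepsilon})$ time. This would refute the BMM hypothesis [VW18].

## 7 Conclusion

We showed that claw-free graphs can be recognized deterministically in the time needed to multiply two $\sqrt m\times\sqrt m$ matrices, plus linear time. Our upper bound uses matrix multiplication, while the lower bound comes from triangle detection. This suggests the following question.

**Problem 1.** Is there a black-box reduction from claw detection on $m$ edges to $\tilde O(1)$ instances of triangle detection on $O(\sqrt m)$ vertices?

For larger stars, the same reduction shows that detecting an induced $K_{1,t}$ is at least as hard as detecting a $t$-clique on $\Theta(\sqrt m)$ vertices. Our counting identity is specific to $t=3$.

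**Problem 2.** For every fixed $t$, can an induced $K_{1,t}$ be detected within the best known time for detecting a $t$-clique on $O(\sqrt m)$ vertices?
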